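# Vanishing Cup Products and Rigidity of Arrangements in $\mathbb{CP}^n$, $n\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be an arrangement of hyperplanes in $\mathbb{CP}^{r-1}$ with empty common intersection, and let $M(\mathcal A)$ be its complement. Relations $a\cup b=0$ in $H^1(M(\mathcal A))$ correspond to pencils of hypersurfaces with three completely reducible members. We classify these relations and pencils for all $r\ge4$, and apply the result to characteristic varieties and Milnor fibers.

---

**Main Theorem.** *In dimension at least three, a nontrivial relation $a\cup b=0$ in $H^1(M(\mathcal A))$ involving every hyperplane forces $\mathcal A$ to be a monomial arrangement in $\mathbb{CP}^3$.*

In particular there is no such relation in $\mathbb{CP}^4$, and we obtain all identities $F_1+F_2+F_3=0$ among coprime products of linear forms in more than three essential variables.

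Jiang and Yau [9] proved that the topological type of the complement of a line arrangement determines its intersection lattice, and observed that the cohomology ring does not. Their converse conjecture was disproved by Rybnikov [16]. Much later work concerns the relations $a\cup b=0$, which govern the maps from $M(\mathcal A)$ onto curves. Libgober–Yuzvinsky [11] and Falk–Yuzvinsky [8] identified them with structures on the lattice called multinets, and with pencils.

In $\mathbb{CP}^2$ there are many multinets and no classification is known. In higher dimension the closest earlier result is due to Pereira and Yuzvinsky [15]. They showed that a pencil with irreducible general member, not a pencil of cones, has at most four completely reducible members in $\mathbb{CP}^3$, at most three in $\mathbb{CP}^4$, and at most two beyond. As far as I know, two questions have remained open: whether three can occur in $\mathbb{CP}^4$, and whether the family below is the only example in $\mathbb{CP}^3$ (see [4]). Over the real numbers the bound on the dimension follows from the theorem of Edelstein and Kelly [7]; compare [10].

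We fix notation. Let $V$ be the $r$-dimensional space of linear forms, and let $\alpha_H\in V$ define $H\in\mathcal A$. These forms span $V$, and $r$ is called the rank. For a subspace $U\subset V$ put $\mathcal A_U=\{H:\alpha_H\in U\}$. A *2-flat* is a plane $X\subset V$ spanned by two of the $\alpha_H$, and its multiplicity is $m_X=|\mathcal A_X|$.

A *multinet* on $\mathcal A$ is a partition into $k\ge3$ nonempty classes $\mathcal A_1,\dots,\mathcal A_k$, together with positive weights $w(H)$, having the following property. If $\mathcal A_X$ meets two classes, then
$$n_X=w(\mathcal A_X\cap\mathcal A_i)$$
is independent of $i$. Such an $X$ is a *base flat*. This definition includes the weak multinets of [8].

For $m\ge2$, the monomial arrangement $\mathcal A(m)$ consists of the $6m$ planes $x_i=\zeta x_j$ in $\mathbb{CP}^3$, where $i<j$ and $\zeta^m=1$. They are the factors of the three terms of the identity
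$$(x_1^m-x_2^m)(x_3^m-x_4^m)-(x_1^m-x_3^m)(x_2^m-x_4^m)+(x_1^m-x_4^m)(x_2^m-x_3^m)=0.\tag{1}$$

The full statement is as follows.

**Main Theorem.** *Let $\mathcal A$ have rank $r\ge4$. The following are equivalent.*

1. *There are independent $a,b\in H^1(M(\mathcal A);\mathbb C)$ with $a\cup b=0$ such that no meridian is annihilated by both.*
2. *$\bigcup\mathcal A$ is the union of at least three members of a pencil without fixed component.*
3. *$\mathcal A$ carries a multinet.*
4. *$r=4$, and $\mathcal A$ is projectively equivalent to $\mathcal A(m)$ for some $m\ge2$.*

*The multinet is then unique: its classes are the three terms of* (1)*, and its weights are constant.*

So, for an arbitrary complex arrangement, every component of the first resonance variety is supported on a subarrangement of rank at most three or on a copy of some $\mathcal A(m)$. We draw three further consequences.

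**Corollary A.** *Let $F_1+F_2+F_3=0$, where the $F_i$ are pairwise coprime nonconstant products of complex linear forms. These forms span a space of dimension at most four. If the dimension is four, the identity is* (1)*, up to coordinates, order and a scalar.*

The first characteristic variety is the set of rank one local systems $\mathcal L$ with $H^1(M(\mathcal A),\mathcal L)\ne0$.

**Corollary B.** *Let $r\ge4$. Suppose this variety has an irreducible component of dimension at least two on which no meridian is identically trivial. Then $\mathcal A$ is some $\mathcal A(m)$, and the component is the torus pulled back by the pencil* (1)*. In particular it is not a translated torus.*

Let $d=|\mathcal A|$, and let $F=\{\prod\alpha_H=1\}$ be the Milnor fiber. Whether the lattice determines $b_1(F)$ is a well-known open problem. Papadima and Suciu [14] solved it when all 2-flats have multiplicity two or three. Xie, Yu and Zheng [18] proved that, in rank at least three, the monodromy eigenvalues on $H^1(F)$ have order at most five.

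**Corollary C.** *Let $r\ge4$. The monodromy on $H^1(F;\mathbb C)$ has characteristic polynomial*
$$(t-1)^{d-1}(t^2+t+1)^e.$$
*If no 2-flat has multiplicity $6,9,12,\dots$, then $e=0$ unless $\mathcal A$ is some $\mathcal A(m)$, in which case $e=1$.*

I have not been able to remove the hypothesis on multiplicities, and the problem in rank three is not settled here. The computations for reflection arrangements in [12] support the following.

**Conjecture.** *In rank at least four, $b_1(F)>d-1$ only for the arrangements $\mathcal A(m)$.*

For the proof we choose a Hermitian metric adapted to the multinet and compute the angles between the classes in two ways. The choice of metric is due to Barthe [3]. Scaling arguments of this kind were used for Sylvester–Gallai problems in [6]. The resulting inequality without classes, (5) below, is a case of the Miyaoka–Yau inequality of de Borbon and Panov [5]. Keeping the classes apart, in the manner of Hoffman's bound for chromatic numbers, makes the inequality an equality in rank four. The equality then produces a reflection group.

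We begin with the local estimate.

**Lemma 1.** *Let $T_1,\dots,T_k$ be positive semidefinite operators on a two-dimensional Hermitian space, each of trace $\nu>0$. Then*
$$\sum_{i\ne j}\operatorname{tr}(T_iT_j)\ge\tfrac12k(k-2)\nu^2 .$$
*Equality holds exactly when every $T_i$ has rank one and $\sum T_i$ is scalar.*

*Proof.* The left side is $\operatorname{tr}\big((\sum T_i)^2\big)-\sum\operatorname{tr}(T_i^2)$. The first trace is at least $(k\nu)^2/2$, with equality exactly for a scalar operator. Each $\operatorname{tr}(T_i^2)$ is at most $\nu^2$, with equality exactly in rank one. ∎

Given a Hermitian metric on $V$, let $P_H$ be the orthogonal projection onto $\mathbb C\alpha_H$. Call positive weights $w$ *stable* if
$$w(\mathcal A_U)<\frac{\dim U}{r}\,w(\mathcal A)\qquad\text{for all }0\ne U\subsetneq V .$$

**Lemma 2** (cf. [3]). *If $w$ is stable, there is a Hermitian metric for which*
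$$\sum_H w(H)P_H=\frac{w(\mathcal A)}r\,I .$$

*Proof.* Start with any metric and put $\Phi(g)=\sum w(H)\log\|g\alpha_H\|$ for $g\in SL(V)$. We show that $\Phi$ is proper and bounded below.

Let $g_\nu\to\infty$. Write $g_\nu=u'_\nu\operatorname{diag}(e^{\lambda_{\nu,1}},\dots,e^{\lambda_{\nu,r}})u_\nu$, with $u_\nu,u'_\nu$ unitary and the $\lambda_{\nu,j}$ nonincreasing with sum zero. Pass to a subsequence along which $u_\nu\to u$ and $\lambda_\nu/|\lambda_\nu|\to\lambda\ne0$. If $i(H)$ is the index of the first nonzero coordinate of $u\alpha_H$, then
$$\liminf\ \Phi(g_\nu)/|\lambda_\nu|\ \ge\ \sum_H w(H)\lambda_{i(H)}.$$
By stability, the hyperplanes with $i(H)\le j$ have total weight greater than $jw(\mathcal A)/r$ for $0<j<r$. Summation by parts shows that the right side exceeds $(w(\mathcal A)/r)\sum\lambda_j=0$.

Thus $\Phi$ has a minimum, say at $g$. Use the metric $\|g\,\cdot\|$. Differentiating at the minimum gives $\sum w(H)\operatorname{tr}(EP_H)=0$ for every traceless Hermitian $E$, which is the assertion. ∎

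**Lemma 3.** *In a multinet all classes have the same weight $n$, and $\sum_Xn_X^2=n^2$, the sum being over base flats. If $r=4$, the weights are stable.*

*Proof.* Suppose $\mathcal A_U$ meets two classes. Then $U$ contains a base flat, so $\mathcal A_U$ meets every class. Fix $H\in\mathcal A_U\cap\mathcal A_l$. For each $i\ne l$, the base flats $X$ with $\alpha_H\in X\subset U$ partition $\mathcal A_U\cap\mathcal A_i$. Hence
$$w(\mathcal A_U\cap\mathcal A_i)=\sum_{\alpha_H\in X\subset U}n_X .\tag{2}$$
Since $k\ge3$ and $l$ is arbitrary, all classes have the same weight in $\mathcal A_U$. Taking $U=V$ gives the first assertion. The second follows by summing $w(H)w(K)$ over $H\in\mathcal A_1$ and $K\in\mathcal A_2$.

Now let $r=4$ and $0\ne U\subsetneq V$. We must show that $w(\mathcal A_U)<kn\dim U/4$.

*Case a. $\mathcal A_U$ meets two classes.* Let $z$ be the common weight of the classes in $\mathcal A_U$. Since $U\ne V$, we have $z<n$, so there is $H\in\mathcal A_1$ with $\alpha_H\notin U$.

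By (2) for $V$, the base flats containing $\alpha_H$ satisfy $\sum n_X=n$. Each of them contains at most one member of $\mathcal A_U$. Those containing a member of $\mathcal A_U\cap\mathcal A_2$ contribute at least $z$ to the sum, and so do those containing a member of $\mathcal A_U\cap\mathcal A_3$. These two families are disjoint, so $2z\le n$. This suffices when $\dim U=3$.

Suppose $\dim U=2$ and $2z=n$. Then every base flat containing $\alpha_H$ contains a member of $\mathcal A_U$. So the forms of all classes other than $\mathcal A_1$ lie in $U+\mathbb C\alpha_H$. The forms of $\mathcal A_1$ lie there too, since each lies in a base flat spanned by forms of $\mathcal A_2$ and $\mathcal A_3$. This contradicts $r=4$. Hence $2z<n$, as required.

*Case b. $\mathcal A_U$ meets at most one class and $\dim U\ge2$.* Then $w(\mathcal A_U)\le n<kn/2$.

*Case c. $\dim U=1$.* Every $\alpha_H$ lies in a base flat $X$. Case a gives $w(H)\le n_X\le n/2<kn/4$. ∎

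The next lemma is the central step. Write $s_H=I-2P_H$. This reflection acts on lines in $V$, and hence on hyperplanes.

**Lemma 4.** *A multinet of rank four has three classes and constant weights, and each base flat has multiplicity three. For a suitable metric, $s_H$ preserves the class of $H$ and interchanges the other two classes, for every $H\in\mathcal A$.*

*Proof.* By Lemmas 2 and 3, we may choose the metric so that the operators
$$S_i=\sum_{H\in\mathcal A_i}w(H)P_H$$
have sum $(kn/4)I$. Each $S_i$ has trace $n$ on a four-dimensional space, so $\operatorname{tr}(S_i^2)\ge n^2/4$. Therefore
$$\sum_{i\ne j}\operatorname{tr}(S_iS_j)\le\frac{k^2n^2}4-\frac{kn^2}4=\frac{k(k-1)}4\,n^2.\tag{3}$$

For a base flat $X$, put $T_{X,i}=\sum_{H\in\mathcal A_X\cap\mathcal A_i}w(H)P_H$. This operator is supported on $X$ and has trace $n_X$. Two hyperplanes from different classes span exactly one base flat. Lemmas 1 and 3 therefore give
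$$\sum_{i\ne j}\operatorname{tr}(S_iS_j)=\sum_X\sum_{i\ne j}\operatorname{tr}(T_{X,i}T_{X,j})\ge\frac{k(k-2)}2\,n^2.\tag{4}$$

Comparing (3) and (4), we get $2(k-2)\le k-1$. So $k=3$, and equality holds in Lemma 1 at every base flat.

Each $T_{X,i}$ now has rank one. Thus $\mathcal A_X$ consists of three hyperplanes $H,K,L$, one from each class, all of weight $n_X$. Any two hyperplanes from different classes consequently have the same weight, so $w$ is constant.

The equality also gives $P_H+P_K+P_L=\frac32I$ on $X$. Multiplying by each projection and taking traces shows that
$$\operatorname{tr}(P_HP_K)=\operatorname{tr}(P_HP_L)=\operatorname{tr}(P_KP_L)=\tfrac14 .$$
Take an orthonormal basis of $X$ whose first vector is proportional to $\alpha_H$. In this basis $P_K$ and $P_L$ have the same diagonal entries. Their off-diagonal entries are opposite, because $P_K+P_L=\frac32I-P_H$ is diagonal. Hence $s_HP_Ks_H=P_L$, that is, $s_H(K)=L$. So $s_H$ interchanges the two classes not containing $H$.

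Finally let $H,H'\in\mathcal A_1$. Choose $K\in\mathcal A_2$, and let $L\in\mathcal A_3$ be the third hyperplane of the base flat spanned by $H'$ and $K$. Then $H'=s_K(L)$, so
$$s_H(H')=s_{s_H(K)}\big(s_H(L)\big).$$
Here $s_H(K)\in\mathcal A_3$ and $s_H(L)\in\mathcal A_2$, so the right side belongs to $\mathcal A_1$. The other classes are treated in the same way. ∎

We use two known results.

**Theorem 5** (Shephard–Todd [17]; for the counts see [13, Appendices B and C]). *Let $W$ be a finite irreducible complex reflection group of rank four. Suppose all its reflections have order two and are conjugate. Then $W$ is one of the following:*

- *$G(m,m,4)$ with $m\ge2$, whose arrangement is $\mathcal A(m)$;*
- *the symmetric group $\mathfrak S_5$, with $10$ mirrors;*
- *$G_{29}$, with $40$ mirrors;*
- *$G_{30}$ or $G_{31}$, each with $60$ mirrors, and with respectively $200$ and $320$ 2-flats of multiplicity three.*

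**Theorem 6** ([11], [8]). *A line arrangement satisfying condition 1 of the Main Theorem carries a multinet.*

*Proof of the Main Theorem.* Identity (1) shows that 4 implies 2. It also shows that 4 implies 1: pull back two independent classes from $\mathbb{CP}^1$ minus three points.

A generic plane section preserves $H^1$, the relation $a\cup b=0$ and the incidences of 2-flats. So 1 implies 3 by Theorem 6.

To see that 2 implies 3, take the given members $F_i$ of the pencil as classes and the multiplicities of their factors as weights. Suppose $\mathcal A_X$ contains factors of $F_1$ and $F_2$, and let $j>2$. At a general point of the codimension two subspace defined by $X$, the initial forms of $F_1,F_2,F_j$ are pairwise coprime binary forms, and the first two are nonconstant. The linear relation among $F_1,F_2,F_j$ forces these three forms to have the same degree. This is the multinet condition.

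It remains to prove that 3 implies 4, together with uniqueness.

First suppose that $r=4$. By Lemma 4, the group $W$ generated by the $s_H$ permutes the lines $\mathbb C\alpha_H$. It does so transitively, since any two hyperplanes in different classes are interchanged by some $s_H$.

Forms from different classes are never orthogonal, and the forms span $V$. It follows that $W$ is irreducible. It also follows that an element of $W$ preserving each line $\mathbb C\alpha_H$ is scalar. All determinants in $W$ are $\pm1$, so $W$ is finite and all its reflections have order two.

Every reflection of $W$ is some $s_H$. Otherwise there would be a second orbit of mirrors. The product of their equations would be fixed by every generator $s_H$, but would change sign under a reflection from that orbit.

Thus $\mathcal A$ is one of the arrangements in Theorem 5. By Lemma 4, $d$ is divisible by three, and there are $(d/3)^2$ base flats, all of multiplicity three. The first fact excludes $\mathfrak S_5$ and $G_{29}$. The second excludes $G_{30}$ and $G_{31}$, which would need $400$ such flats. Hence $\mathcal A$ is some $\mathcal A(m)$.

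The forms $x_1-\zeta x_2$ and $x_3-\zeta'x_4$ span a 2-flat of multiplicity two, so they lie in the same class. Consequently all factors of the first term of (1) lie in one class, and likewise for the other two terms. This proves uniqueness.

Now suppose that $r\ge5$. Restrict the forms to a generic four-dimensional subspace of $\mathbb C^r$. This preserves the 2-flats and the multinet, so the restricted arrangement is some $\mathcal A(m)$. The group $G(m,m,4)$ is generated by the reflections belonging to
$$x_1-x_2,\quad x_1-e^{2\pi i/m}x_2,\quad x_2-x_3,\quad x_3-x_4 .$$
Let $U\subset V$ be spanned by the four corresponding forms of $\mathcal A$.

If $H,K\in\mathcal A_U$ are distinct, then $\mathcal A_U$ contains every hyperplane of the 2-flat they span. Regarded as a subset of $\mathcal A(m)$, it therefore contains $s_H(K)$. So $\mathcal A_U$ is invariant under the four generators. By transitivity $\mathcal A_U=\mathcal A$, contrary to $r\ge5$. ∎

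*Proof of Corollary A.* Suppose the forms span a space of dimension at least four. By the Main Theorem the dimension is four. Moreover, after a change of coordinates and reordering, $F_i=c_iG_i^{\,w}$, where $G_1,G_2,G_3$ are the terms of (1) and $w$ is a positive integer. The forms $G_1$ and $G_2$ are algebraically independent, and $G_3=-G_1-G_2$. The relation $\sum c_iG_i^{\,w}=0$ therefore forces $w=1$ and $c_1=c_2=c_3$. ∎

For Corollary B we use the structure theorem for characteristic varieties.

**Theorem 7** ([1], [2]). *A component of dimension $k-1\ge2$ of the first characteristic variety of $M(\mathcal A)$ has the form*
$$\rho\cdot f^*\operatorname{Hom}(\pi_1(S),\mathbb C^*).$$
*Here $S$ is $\mathbb{CP}^1$ minus $k$ points, and $f:M(\mathcal A)\to S$ is a surjective morphism with connected general fiber. The character $\rho$ factors through the orbifold fundamental group of $f$. In particular it is trivial on the general fiber, and it can be taken to be trivial if $f$ has no multiple fiber.*

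*Proof of Corollary B.* The map $f$ is given by a pencil without fixed component. Its $k$ members over the omitted points form a subarrangement $\mathcal A'$ carrying a multinet. The base locus of the pencil is the union of the codimension two subspaces defined by the base flats.

A hyperplane not contained in any member has a meridian in the general fiber, and this meridian is trivial on the whole component. So every $H\in\mathcal A$ is contained in a member. It then contains a component of the base locus, so $\alpha_H$ lies in a base flat. Hence $\mathcal A'$ has rank $r$. By the Main Theorem and Corollary A, $\mathcal A'$ is some $\mathcal A(m)$ and the pencil is (1).

Every member of this pencil is smooth at the general point of each base line, and every component of a member contains a base line. So all members are reduced, and we may take $\rho=1$. Meridians of hyperplanes outside $\mathcal A'$ are then trivial on the component. Therefore $\mathcal A=\mathcal A'$. ∎

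We turn to the Milnor fiber. A generic plane section preserves $H^1(F)$ and its monodromy. The following results on line arrangements therefore apply in every rank $r\ge3$.

**Theorem 8** ([18, Theorem 1.5]). *Suppose a primitive $q$th root of unity, $q>1$, is an eigenvalue on $H^1(F)$. Let $\Sigma$ be the set of 2-flats with $q\mid m_X$ and $m_X\ge3$. Then for all real weights $\lambda$,*
$$\lambda(\mathcal A)^2\le\sum_{X\in\Sigma}\lambda(\mathcal A_X)^2 .$$

**Theorem 9** (see [14]). *Let $Z$ be the space of functions $\tau:\mathcal A\to\mathbb F_3$ that are constant on $\mathcal A_X$ when $3\nmid m_X$ and have sum zero on $\mathcal A_X$ when $3\mid m_X$. A primitive cube root of unity has multiplicity at most $\dim Z-1$ on $H^1(F)$.*

*Proof of Corollary C.* The eigenvalue $1$ has multiplicity $b_1(M(\mathcal A))=d-1$. Suppose there is an eigenvalue of order $q\ne1,3$. After a generic restriction we may assume $r=4$. Every $X\in\Sigma$ has $m_X\ge4$.

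We first show that the constant weights are stable. Theorem 8 shows that $\Sigma$ is nonempty. Hence $d\ge6$, which settles subspaces of dimension one.

Let $U$ have dimension two or three. Put $u=|\mathcal A_U|$ and $v=d-u>0$. Take $\lambda=\varepsilon\ge0$ on $\mathcal A_U$ and $\lambda=1$ elsewhere.

A flat $X\in\Sigma$ not contained in $U$ has at most one hyperplane in $\mathcal A_U$, and so has $v_X\ge3$ hyperplanes outside it. Since $\sum v_X(v_X-1)\le v^2$, these flats contribute at most
$$\sum(v_X+\varepsilon)^2\le\left(\tfrac32+\varepsilon+\tfrac{\varepsilon^2}6\right)v^2 .$$
The flats of $\Sigma$ contained in $U$ contribute at most $c\,\varepsilon^2u^2$. Here $c=1$ if $\dim U=2$. If $\dim U=3$ we may take $c=\frac43$, because $m_X^2\le\frac43m_X(m_X-1)$. Theorem 8 gives
$$(v+\varepsilon u)^2\le\left(\tfrac32+\varepsilon+\tfrac{\varepsilon^2}6\right)v^2+c\,\varepsilon^2u^2 .$$

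If $\dim U=2$, take $\varepsilon=1$. This gives $u\le\frac56v$, so $u<d/2$. If $\dim U=3$ and $u\ge3v$, take $\varepsilon=3v/u\le1$. This gives $16\le\frac83+12$, which is false. So $u<3d/4$, and stability follows.

By Lemma 2 we may assume $\sum P_H=(d/4)I$. Apply Lemma 1 to the projections belonging to each 2-flat:
$$\frac{d^2}4-d=\sum_{H\ne K}\operatorname{tr}(P_HP_K)\ge\frac12\sum_Xm_X(m_X-2).$$
Since $d^2=d+\sum_Xm_X(m_X-1)$, this becomes
$$\sum_Xm_X(3-m_X)\ge3d.\tag{5}$$
Theorem 8 with $\lambda=1$ gives
$$\sum_{X\in\Sigma}m_X^2-\sum_Xm_X(m_X-1)\ge d .$$
Adding the last two inequalities, we obtain
$$\sum_{X\in\Sigma}m_X(4-m_X)+2\sum_{X\notin\Sigma}m_X(2-m_X)\ge4d .$$
No term on the left is positive. This contradiction proves the first assertion.

Now return to the original arrangement, and assume that no 2-flat has multiplicity $6,9,12,\dots$. If $e>0$, Theorem 9 provides a nonconstant $\tau\in Z$. A 2-flat on which $\tau$ is not constant has multiplicity three, and $\tau$ takes all three values on it. So the level sets of $\tau$ form a multinet with weights one. By the Main Theorem, $\mathcal A$ is some $\mathcal A(m)$.

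Uniqueness of the multinet shows that every $\tau\in Z$ is constant on each of the three classes, and these three values have sum zero. Hence $\dim Z\le2$ and $e\le1$.

Conversely, on $M(\mathcal A(m))$ the local system with all monodromies $e^{2\pi i/3}$ is pulled back by (1) from $\mathbb{CP}^1$ minus three points. The first cohomology of that local system on the punctured line is one-dimensional and injects under pullback. So $e\ge1$ for $\mathcal A(m)$, which completes the proof. ∎
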